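\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BD}{\overline{BD}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{cpl}{Lemma A (copying lemma)}
\newtheorem*{dmf}{Theorem B (dimension formula)}

\title{A Short Proof of the Dimension Formula for Cantor Sets in the Complex Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Moreira and Zamudio \cite{MZ} on the image of a product of conformal regular Cantor sets $K_1,\dots,K_n\subset\C$ under a $C^1$ map $h$ with values in $\R^l$. The scale recurrence lemma is not used, and the Cantor sets may be essentially affine and only of class $C^{1+\alpha}$. We show that $h$ is bi-Lipschitz on compact subsets of nearly the largest possible dimension, and this yields
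\[HD(h(K_1\times\dots\times K_n))=\min\{l,HD(K_1)+\dots+HD(K_n)\}.\]
\end{abstract}

\section{Introduction.}

This paper contains an elementary proof of the \emph{dimension formula} of Moreira and Zamudio (theorem B of \cite{MZ}). Their theorem gives explicit conditions, on conformal regular Cantor sets $K_1,\dots,K_n$ in $\C$ and on a $C^1$ map $h$ into $\R^l$, which guarantee that
\begin{equation}\label{eq:formula}
HD(h(K_1\times\dots\times K_n))=\min\{l,HD(K_1)+\dots+HD(K_n)\}.
\end{equation}

Such Cantor sets, which are defined in section \ref{sec:def}, come from horseshoes of automorphisms of $\C^2$. By the projection theorem of Marstrand and Mattila (see \cite{Ma}), Eq. (\ref{eq:formula}) holds for almost every linear map $h$. The difficulty is to obtain it for a map given in advance. We will prove the following statement.

\begin{dmf}
For $1\le j\le n$, let $K_j\subset\C$ be a conformal regular Cantor set of class $C^m$, $m>1$, with expanding map $g_j$. Let $p_j\in K_j$ be a point of period $n_j$ such that $Dg_j^{n_j}(p_j)$ is multiplication by $1/\lambda_j$, where $\lambda_j=r_je^{\mathrm{i}v_j}$. Suppose that the subgroup of $\R^{n-1}\times\T^n$ generated by the $n$ vectors
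\begin{equation}\label{eq:vectors}
\begin{aligned}
(\log r_1,0,\dots,0&;\,v_1,0,\dots,0),\\
&\vdots\\
(0,\dots,0,\log r_{n-1}&;\,0,\dots,v_{n-1},0),\\
(-\log r_n,\dots,-\log r_n&;\,0,\dots,0,v_n)
\end{aligned}
\end{equation}
is dense. Let $h$ be a $C^1$ map from a neighborhood of $K=K_1\times\dots\times K_n$ to $\R^l$ whose derivative is transversal at some $x_0\in K$. Then Eq. (\ref{eq:formula}) holds. Moreover, $h$ is bi-Lipschitz on compact subsets of $K$ whose Hausdorff dimensions are arbitrarily close to the right hand side of Eq. (\ref{eq:formula}).
\end{dmf}

Here an $\R$-linear map $\C^n\to\R^l$ is called \emph{transversal} if, for each $S\subset\{1,\dots,n\}$, its restriction to $\C^S=\{z: z_j=0\text{ for }j\notin S\}$ has rank $\min\{l,2\cdot\#S\}$. In other words, each of these restrictions is injective or surjective.

In \cite{MZ} it is also assumed that $m\ge2$ and that no $K_j$ is essentially affine, and the conclusion is Eq. (\ref{eq:formula}) alone. The proof given there depends on the other principal result of that paper, a conformal version of the scale recurrence lemma of Moreira and Yoccoz \cite{MY}. That lemma has a separate application, to stable intersections \cite{AMZ}. We neither use it nor reprove it.

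Several methods are known for formulas of this kind. Moreira \cite{M} treated two regular Cantor sets on the line, one of them not essentially affine, by combining scale recurrence with a discrete form of Marstrand's theorem. Peres and Shmerkin \cite{PS} treated sums of self-similar Cantor sets, and projections of planar self-similar sets, with the equidistribution of an irrational rotation in the place of scale recurrence. Glasscock, J. Moreira and Richter \cite{GMR} developed this into a combinatorial proof of Furstenberg's sumset conjecture.

A different method, based on local entropy averages and ergodic theory, is due to Hochman and Shmerkin \cite{HS}. For Cantor sets on the line, it had already shown that a density hypothesis like the one above makes nonlinearity unnecessary. Bruce and Jin \cite{BJ} applied it to projections and $C^1$ images of a single self-conformal set.

In all these proofs a parameter, made of relative sizes and angles, changes as one passes to smaller scales, and one must show that it is good for Marstrand's theorem at all or most scales. We avoid following this parameter. The argument has two steps.
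\begin{itemize}
\item An averaging argument gives \emph{one} parameter $a$ and a finite set $Y\subset K$, spread over $k$ consecutive scales and of almost optimal cardinality, on which $z\mapsto Dh(x_0)(a_1z_1,\dots,a_nz_n)$ is bi-Lipschitz. The bi-Lipschitz constant does not depend on $k$.
\item A bi-Lipschitz bound survives small errors in the derivative, so $a$ only has to be attained with an accuracy independent of $k$. The density hypothesis lets us do this inside any ball centered on $K$, losing a bounded factor in size. We put a copy of $Y$ in the ball and repeat. The loss occurs once every $k$ scales, and it is negligible for large $k$.
\end{itemize}
No limit geometries, Fourier analysis, Gibbs measures, entropy or equidistribution are needed. Apart from the symbolic coding of the Cantor sets, we quote only three textbook facts about dimension, listed in subsection \ref{sec:mass}.

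Some of the ingredients are borrowed. The plan of building a Cantor set from a discrete Marstrand theorem is that of \cite{M,PS,MZ}, and the use of energy in projection theorems goes back to Kaufman \cite{Ka}. Lemma \ref{lem:trans} is a form of the transversality estimate of \cite{MZ}, proved here by compactness. The selection by a random order in proposition \ref{prop:marstrand} is the usual proof of the Caro--Wei inequality (see \cite{AS}). Mendel and Naor \cite{MN} used random orders at all scales to find large subsets of a metric space that embed with bounded distortion, and the way we add logarithms over scales is a finite analogue of the entropy averages of \cite{HS}. Subsets of nearly full dimension lying on Lipschitz graphs were found by Davey, Ghinassi and Wilson \cite{DGW} in self-similar sets of dimension one. Our upper bound is an argument of Falconer \cite{F1}.

Section \ref{sec:def} collects the definitions and states the copying lemma, which is where the dynamics enters. Theorem B is deduced from it in section \ref{sec:formula}, and the copying lemma is proved in section \ref{sec:copy}.

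\subsection{Notation}

The following conventions are in force throughout.
\begin{itemize}
\item $HD$ is Hausdorff dimension, $\BD$ is upper box dimension, and $\T=\R/2\pi\Z$. We put $d_j=HD(K_j)$, $d=d_1+\dots+d_n$ and $p=(p_1,\dots,p_n)$.
\item On $\C^n$ we use the norm $|z|=\max_j|z_j|$, and on $\R^l$ the Euclidean norm. Operator norms are written $\|\cdot\|$. The \emph{closed} ball of center $x$ and radius $R$ is $B_R(x)$; in $\C^n$ it is a product of discs.
\item Products and quotients in $\C^n$ are taken coordinate by coordinate, and $\one=(1,\dots,1)$.
\item $Q=\{a\in\C^n: 1/2\le|a_j|\le1\text{ for all }j\}$, and $\nu$ is Lebesgue measure on $Q$, normalized to have mass one. Note that $|az|\le|z|$ for $a\in Q$.
\item A linear map of $\C$ is \emph{conformal} if it has the form $z\mapsto wz$ or $z\mapsto\overline{wz}$ with $w\ne0$.
\item $\mathcal S$ is the set of the $2^n$ isometries of $\C^n$ that conjugate some coordinates and fix the others. It is needed only because we allow the $g_j$ to reverse orientation.
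\end{itemize}

\section{Basic Definitions}\label{sec:def}

We recall the setting of \cite{MZ} and prove two standard lemmas. The section ends with the statement of the copying lemma.

\subsection{Conformal Regular Cantor Set}

Let $m>1$ be a real number. Consider finitely many pairwise disjoint compact connected sets $G_i\subset\C$ and a $C^m$ map $g$, defined near their union, such that:
\begin{itemize}
\item on a neighborhood of each $G_i$, the map $g$ is a diffeomorphism onto its image and $\|(Dg)^{-1}\|<1$;
\item for all $i,i'$, the set $G_{i'}$ is either contained in $g(G_i)$ or disjoint from it;
\item the one-sided subshift with transitions $i\to i'$ for $G_{i'}\subset g(G_i)$ is topologically mixing.
\end{itemize}
The points whose forward orbits stay in $\bigcup G_i$ form a \emph{regular Cantor set} $X$, and itineraries conjugate $g|_X$ to the subshift. One calls $X$ \emph{conformal} when $Dg(x)$ is conformal at every $x\in X$. Nothing of the sort is required outside $X$.

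By mixing, every nonempty cylinder is mapped onto $X$ by all large iterates of $g$. Since $X$ is compact, for each $\eta>0$ there is $k_0$ with
\begin{equation}\label{eq:mixing}
g^{k_0}(X\cap B_\eta(u))=X\qquad\text{for all }u\in X.
\end{equation}
As $g$ is Lipschitz on $X$, the sets $X\cap B_\eta(u)$ have the same Hausdorff and upper box dimensions as $X$.

\subsection{Inverse Branches}

The next lemma is the usual bounded distortion estimate. Put $\alpha=\min\{1,m-1\}$.

\begin{lem}\label{lem:dist}
Let $X$ be a conformal regular Cantor set. There are $\eta_0\in(0,1]$ and $C_0>0$, with $C_0\eta_0^\alpha\le1/2$, such that the following holds. If $x\in X$, $k\ge0$ and $u=g^k(x)$, then $g^k$ has a $C^1$ inverse branch $f$ on $B_{\eta_0}(u)$ with $f(u)=x$ and $f(X\cap B_{\eta_0}(u))\subset X$, and
\begin{equation}\label{eq:dist}
\|Df(y)-Df(u)\|\le C_0|y-u|^\alpha\,\|Df(u)\|\qquad\text{for }y\in B_{\eta_0}(u).
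\end{equation}
\end{lem}

\begin{proof}
Let first $k=1$, $x\in G_i$ and $u\in G_{i'}$, and let $f$ be the inverse of $g$ near $G_i$. It is defined near $G_{i'}$ and sends $X\cap G_{i'}$ into $X$. By compactness there are $\eta_0$, $C$ and $\kappa<1$, independent of $x$, such that $X\cap B_{\eta_0}(u)\subset G_{i'}$, and such that on $B_{\eta_0}(u)$ the map $f$ is defined, has $\|Df\|\le\kappa$, and satisfies Eq. (\ref{eq:dist}) with constant $C$.

In general put $u_i=g^{k-i}(x)$, let $f_i$ be the branch of $g$ taking $u_{i-1}$ to $u_i$, and let $f=f_k\circ\dots\circ f_1$. The points $y_0=y$, $y_i=f_i(y_{i-1})$ satisfy $|y_i-u_i|\le\kappa^i|y-u|$, so $f$ is well defined. Writing $D_i=Df_i(u_{i-1})$, we have
\[\|Df_i(y_{i-1})-D_i\|\le e_i\|D_i\|,\qquad e_i=C(\kappa^{i-1}|y-u|)^\alpha.\]
Expanding the product given by the chain rule, we get
\[\|Df(y)-Df(u)\|\le\Big(\prod_i(1+e_i)-1\Big)\prod_i\|D_i\|.\]
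The $D_i$ are conformal, so $\prod_i\|D_i\|=\|Df(u)\|$. Also $\sum_ie_i\le C|y-u|^\alpha/(1-\kappa^\alpha)$, and Eq. (\ref{eq:dist}) follows. Finally, decrease $\eta_0$ until $C_0\eta_0^\alpha\le1/2$.
\end{proof}

\subsection{Mass Distribution Principle}\label{sec:mass}

We use three facts about compact subsets of Euclidean spaces; see \cite[chapters 4 and 7]{F2} and \cite[chapter 8]{Ma}. Let $s>0$.
\begin{itemize}
\item (Mass distribution principle.) If $F$ carries a probability measure with $\mu(U)\le C\,diam(U)^s$ for all Borel sets $U$ of small diameter, then $HD(F)\ge s$.
\item (Frostman's lemma.) If $HD(F)>s$, then $F$ carries a probability measure $\mu$ with $\iint|y-z|^{-s}\,d\mu(y)\,d\mu(z)<\infty$.
\item (Products.) $\sum_jHD(F_j)\le HD(F_1\times\dots\times F_n)\le\sum_j\BD(F_j)$.
\end{itemize}

\begin{lem}\label{lem:scheme}
Let $X$ be a compact subset of $\C$ or $\C^n$, let $0<\theta<1$ and $N\ge1$. Suppose that to each ball $B_R(x)$ with $x\in X$ and $0<R\le1$ we assign $N$ \emph{children}: balls of radius $\theta R$, centered on $X$, contained in $B_R(x)$, and at distance at least $\theta R$ from one another. Start from one such ball, and let $F$ be the set of points that belong to a descendant of every generation. Then $F$ is a compact subset of $X$ and
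\[HD(F)\ge\frac{\log N}{\log(1/\theta)}.\]
\end{lem}

\begin{proof}
Clearly $F$ is compact and contained in $X$. We may assume $N\ge2$. Let $s=\log N/\log(1/\theta)$ and let $R_0$ be the initial radius. Generation $k$ consists of $N^k$ balls of radius $\theta^kR_0$, at mutual distance at least $\theta^kR_0$. Let $\mu$ be the measure on $F$ giving mass $N^{-k}=\theta^{ks}$ to each of them. If $\theta^{k+1}R_0\le diam(U)<\theta^kR_0$, then $U$ meets at most one of these balls, so $\mu(U)\le(diam(U)/(\theta R_0))^s$. The mass distribution principle applies.
\end{proof}

\subsection{Copying Lemma}

From now on $K_1,\dots,K_n$ satisfy the hypotheses of theorem B. The following lemma says that every ball centered on $K$ contains a copy, of comparable size, of a fixed neighborhood of $p$ in $K$. The relative sizes and the angles of the $n$ factors can be prescribed up to an error $\epsilon$.

\begin{cpl}
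For every $\epsilon\in(0,1/2]$ there are $\eta,c\in(0,1)$ with the following property. Given $a\in Q$, $x\in K$ and $0<R\le1$, there exist $\tau\in[cR,R]$, $\sigma\in\mathcal S$ and a product map
\[f=f_1\times\dots\times f_n:K\cap B_\eta(p)\to K\cap B_{R/2}(x)\]
such that, for all $y,z\in K\cap B_\eta(p)$,
\begin{equation}\label{eq:copy}
|f(y)-f(z)-\tau\sigma(a(y-z))|\le\epsilon\tau|y-z|.
\end{equation}
\end{cpl}

We record the case $\epsilon=1/2$, $a=\one$ separately. There are $c_*\in(0,1/2)$ and a neighborhood $P=P_1\times\dots\times P_n$ of $p$ in $K$, each $P_j$ being the intersection of $K_j$ with a disc centered at $p_j$, such that for all $x\in K$ and $0<R\le1$ some product map $f$ satisfies
\begin{equation}\label{eq:rough}
f(P)\subset K\cap B_{R/2}(x),\qquad|f(y)-f(z)|\ge c_*R\,|y-z|\quad\text{for }y,z\in P.
\end{equation}

\section{Dimension Formula}\label{sec:formula}

We first construct the finite set $Y$ described in the introduction, and then use its copies to prove theorem B.

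Let $L=Dh(x_0)$. After multiplying $h$ by a positive constant, we may assume $\|L\|\le1$. For $z\in\C^n$ define
\[\psi(z)=\min_{\sigma\in\mathcal S}|L\sigma(z)|.\]
Then $\psi(-z)=\psi(z)\le|z|$, and $\psi$ is $1$-Lipschitz.

\subsection{Bi-Lipschitz Marstrand Property}

\begin{lem}\label{lem:trans}
There is $C_1\ge1$ such that, for all $0<s\le l$, $z\in\C^n\setminus\{0\}$ and $r>0$,
\[\nu(\{a\in Q:\psi(az)\le r\})\le C_1\,(r/|z|)^s.\]
\end{lem}

\begin{proof}
By homogeneity we may take $|z|=1$. The bound is trivial for $r\ge1$, so it suffices to treat $s=l$. Each $L\sigma$ is transversal, because $\sigma$ preserves the subspaces $\C^S$. It is therefore enough to prove
\[\nu(\{a\in Q:|L(az)|\le r\})\le Cr^l\]
for an arbitrary transversal $L$, and to add up $2^n$ such bounds. By compactness of the unit sphere, we only need a constant $C$ that works for $z$ near a given unit vector $z^0$. Let $S=\{j:z^0_j\ne0\}$.

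If $L$ is injective on $\C^S$, then $L(az^0)\ne0$ for all $a\in Q$. Hence there is $\gamma>0$ with $|L(az)|>\gamma$ for $a\in Q$ and $z$ near $z^0$, and $C=\gamma^{-l}$ works.

Otherwise $L$ maps $\C^S$ onto $\R^l$, so the linear map $a\mapsto L(az^0)$ from $\R^{2n}$ to $\R^l$ is surjective. Some $l\times l$ minor of $a\mapsto L(az)$ is then bounded away from zero for $z$ near $z^0$. When the other $2n-l$ real coordinates of $a$ are fixed, the condition $|L(az)|\le r$ confines the $l$ coordinates of this minor to a set of volume $O(r^l)$. Fubini's theorem finishes the proof.
\end{proof}

The important feature of the next proposition is that $\delta$ is chosen before $k$ and $R$.

\begin{prop}\label{prop:marstrand}
Let $0<t<\min\{l,d\}$. There is $\delta\in(0,1/2)$ such that, for all $x\in K$, $0<R\le1$ and $k\ge0$, there exist $a\in Q$ and a finite set $Y\subset K\cap B_R(x)$ with $\#Y\ge\delta^{-kt}$ and
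\begin{equation}\label{eq:spread}
\psi(a(y-z))>\max\{\delta|y-z|,\ \delta^kR\}\qquad\text{for all distinct }y,z\in Y.
\end{equation}
\end{prop}

\begin{proof}
Fix $s$ with $t<s<\min\{l,d\}$. We begin with a single scale.

We have $HD(P)\ge\sum_jHD(P_j)=d>s$, so $P$ carries a probability measure $\mu$ with $I=\iint|y-z|^{-s}\,d\mu\,d\mu<\infty$. If $z_1,\dots,z_b$ are drawn independently with law $\mu$, the mean of $\sum_{i\ne j}|z_i-z_j|^{-s}$ is $b(b-1)I$. So for some choice of the points this sum is at most $b^2I$. Applying the map in Eq. (\ref{eq:rough}), we find, for every $b$, $x$ and $R$, points $y_1,\dots,y_b\in K\cap B_{R/2}(x)$ with
\[\sum_{i\ne j}|y_i-y_j|^{-s}\le C_2\,b^2R^{-s},\qquad C_2=c_*^{-s}I.\]

Put $C_3=1+2\cdot4^sC_1C_2$. Choose $\delta\in(0,1/2)$ so small that $\delta^{-s}\ge C_3\delta^{-t}$, and take $b=\lceil\delta^{-s}\rceil\le2\delta^{-s}$. Given $a\in Q$, say that the indices $i$ and $j$ \emph{clash} if $\psi(a(y_i-y_j))\le4\delta R$. This relation is symmetric. Let $M_i(a)\ge1$ be the number of indices that clash with $i$, including $i$ itself. By lemma \ref{lem:trans},
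\begin{equation}\label{eq:clash}
\frac1b\sum_i\int M_i\,d\nu\le1+\frac{C_1(4\delta R)^s}{b}\sum_{i\ne j}|y_i-y_j|^{-s}\le1+4^sC_1C_2\,b\,\delta^s\le C_3.
\end{equation}

Now we pass to $k$ scales. Let $N_k(x,R,a)\ge1$ be the largest cardinality of a set $Y\subset K\cap B_R(x)$ satisfying Eq. (\ref{eq:spread}). As a function of $a$ it is bounded, since such sets are $\delta^kR$-separated. It is also lower semicontinuous, since the inequality in Eq. (\ref{eq:spread}) is strict. The proposition will follow once we show that, for all $x\in K$ and $0<R\le1$,
\begin{equation}\label{eq:mean}
\int\log N_k(x,R,a)\,d\nu(a)\ge kt\log(1/\delta).
\end{equation}
This is clear for $k=0$. Assume it for $k$, fix $x$ and $R$, and take $y_1,\dots,y_b$ as above; these points do not depend on $a$.

For a given $a$, let $Y_i\subset K\cap B_{\delta R}(y_i)\subset B_R(x)$ be a set that realizes $N_k(y_i,\delta R,a)$. If $i$ and $j$ do not clash, then all $y\in Y_i$ and $z\in Y_j$ satisfy
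\[\psi(a(y-z))>4\delta R-2\delta R=2\delta R\ge\max\{\delta|y-z|,\ \delta^{k+1}R\}.\]
So if no two distinct members of a family of indices clash, the corresponding sets $Y_i$ are disjoint, and their union satisfies Eq. (\ref{eq:spread}) with $k+1$ in place of $k$. To obtain such a family, order $\{1,\dots,b\}$ uniformly at random, and keep $i$ when it comes first among the indices that clash with it. This happens with probability $1/M_i(a)$. Taking the expected size of the union, we get
\[N_{k+1}(x,R,a)\ge\sum_{i=1}^b\frac{N_k(y_i,\delta R,a)}{M_i(a)}.\]
By concavity of the logarithm,
\[\log N_{k+1}(x,R,a)\ge\log b+\frac1b\sum_i\log N_k(y_i,\delta R,a)-\frac1b\sum_i\log M_i(a).\]
Integrate in $a$. By the induction hypothesis the first average contributes at least $kt\log(1/\delta)$. By Jensen's inequality and Eq. (\ref{eq:clash}), the integral of the second average is at most $\log C_3$. Since $b/C_3\ge\delta^{-t}$, we obtain Eq. (\ref{eq:mean}) for $k+1$.
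\end{proof}

\subsection{Proof of the Dimension Formula}

\begin{proof}[Proof of theorem B]
We start with the lower bound. Fix $0<t<\min\{l,d\}$ and make the following choices, in this order.
\begin{itemize}
\item[a.] Take $\delta$ from proposition \ref{prop:marstrand}.
\item[b.] Take $\eta$ and $c$ from the copying lemma, with $\epsilon=\delta/4$.
\item[c.] Let $k\ge1$ be any integer. Proposition \ref{prop:marstrand}, applied to the ball $B_\eta(p)$, gives $a\in Q$ and $Y\subset K\cap B_\eta(p)$ with $\#Y\ge\delta^{-kt}$. Put $\theta=c\eta\delta^k/8$.
\end{itemize}
For $x\in K$ and $0<R\le1$, let $f,\tau,\sigma$ be given by the copying lemma for this $a$. We declare the children of $B_R(x)$ to be the balls $B_{\theta R}(f(y))$, $y\in Y$. They are centered on $K$ and contained in $B_R(x)$.

Let $y,z\in Y$ be distinct, and take $y'\in B_{\theta R}(f(y))$ and $z'\in B_{\theta R}(f(z))$. Write
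\[w=\tau\sigma(a(y-z)),\qquad\Psi=\tau\,\psi(a(y-z)).\]
Then $|Lw|\ge\Psi$ and $|w|\le\tau|y-z|$. By Eq. (\ref{eq:spread}) and $\tau\ge cR$,
\[\Psi\ge\delta\tau|y-z|\qquad\text{and}\qquad\Psi\ge cR\,\delta^k\eta=8\theta R.\]
Hence Eq. (\ref{eq:copy}) gives
\[|y'-z'-w|\le\frac\delta4\,\tau|y-z|+2\theta R\le\frac\Psi2.\]
It follows that $|L(y'-z')|\ge\Psi/2$ and $|y'-z'|\le\Psi/\delta+\Psi/2\le2\Psi/\delta$. Therefore
\begin{equation}\label{eq:children}
|y'-z'|\ge\frac\Psi2\ge4\theta R\qquad\text{and}\qquad|L(y'-z')|\ge\frac\delta4\,|y'-z'|.
\end{equation}

Choose $R_0\le1$ such that $h$ is defined on $B_{R_0}(x_0)$ and $\|Dh-L\|\le\delta/8$ there. By the first part of Eq. (\ref{eq:children}) we can apply lemma \ref{lem:scheme}, starting from this ball. It produces a compact set $F\subset K\cap B_{R_0}(x_0)$ with
\begin{equation}\label{eq:dimF}
HD(F)\ge\frac{kt\log(1/\delta)}{k\log(1/\delta)+\log(8/(c\eta))}.
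\end{equation}
Two distinct points $y',z'\in F$ lie in different children of some ball. So the second part of Eq. (\ref{eq:children}) and the mean value inequality give
\[\frac\delta8\,|y'-z'|\le|h(y')-h(z')|\le2\,|y'-z'|.\]
Thus $h$ is bi-Lipschitz on $F$, and $HD(h(K))\ge HD(F)$. Since $\delta$, $c$ and $\eta$ do not depend on $k$, the right hand side of Eq. (\ref{eq:dimF}) tends to $t$ as $k\to\infty$. Letting $t$ approach $\min\{l,d\}$, we obtain the last assertion of the theorem and the inequality $HD(h(K))\ge\min\{l,d\}$.

For the upper bound, $h$ is locally Lipschitz, so $HD(h(K))\le\min\{l,HD(K)\}$. Moreover
\[HD(K)\le\sum_j\BD(K_j)=\sum_j\BD(P_j),\]
and it remains to check that $\BD(P_j)\le d_j$. Suppose that $P_j$ contains $N$ points at mutual distance at least $r$, where $0<r<1$. Applying the $j$-th factor of the map in Eq. (\ref{eq:rough}), we see that for all $x\in K_j$ and $R\le1$ the set $K_j\cap B_{R/2}(x)$ contains $N$ points at mutual distance at least $c_*rR$. Lemma \ref{lem:scheme}, with $X=K_j$ and $\theta=c_*r/3$, then gives $N\le(3/(c_*r))^{d_j}$. Hence $\BD(P_j)\le d_j$.
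\end{proof}

\section{Proof of the Copying Lemma}\label{sec:copy}

Each $f_j$ will be an inverse branch of an iterate of $g_j$. We first choose a branch that takes $p_j$ close to $x_j$ without contracting too much. Then we correct its derivative by adding turns around the periodic orbit of $p_j$.

\subsection{Preimages of a Point}

\begin{lem}\label{lem:preimage}
Let $X$ be a conformal regular Cantor set. There is $c_1\in(0,1)$ such that, for all $x,x'\in X$ and $0<R\le1$, there exist $q\in X\cap B_{R/4}(x)$ and $i\ge0$ with
\[g^i(q)=x'\qquad\text{and}\qquad\|Dg^i(q)\|\le\frac1{c_1R}.\]
\end{lem}

\begin{proof}
Let $\Lambda=\max_X\|Dg\|>1$, and let $k\ge1$ be the least integer with $\|Dg^k(x)\|\ge8/R$. Let $f$ be the branch of $g^k$ taking $u=g^k(x)$ to $x$. The map $Df(u)$ is conformal, with norm between $R/(8\Lambda)$ and $R/8$. By lemma \ref{lem:dist}, every $y\in B_{\eta_0}(u)$ satisfies
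\[\|Df(y)\|\le R/4\qquad\text{and}\qquad\|Df(y)^{-1}\|\le16\Lambda/R.\]
Take $k_0$ as in Eq. (\ref{eq:mixing}) for $\eta=\eta_0$, and $y\in X\cap B_{\eta_0}(u)$ with $g^{k_0}(y)=x'$. Then $q=f(y)$ and $i=k+k_0$ have the required properties, with $1/c_1=16\Lambda^{k_0+1}$.
\end{proof}

\subsection{The Density Hypothesis}

For $k\in\Z^n$ write $\lambda^k=(\lambda_1^{k_1},\dots,\lambda_n^{k_n})$. These elements form a subgroup $\Gamma$ of $(\C^*)^n$. Note that $|\lambda_j|=r_j<1$.

\begin{lem}\label{lem:dense}
For every $\epsilon>0$ there is $T\ge1$ such that each $\zeta\in(\C^*)^n$ satisfies
\begin{equation}\label{eq:dense}
|\rho^{-1}\zeta\lambda^k-\one|<\epsilon
\end{equation}
for some $k\in\Z^n$ and some real number $\rho\in[1/T,T]$.
\end{lem}

\begin{proof}
The homomorphism
\[z\mapsto\big(\log|z_1/z_n|,\dots,\log|z_{n-1}/z_n|;\ \arg z_1,\dots,\arg z_n\big)\]
identifies the quotient of $(\C^*)^n$ by the positive multiples of $\one$ with $\R^{n-1}\times\T^n$. It sends $\Gamma$ onto the group generated by the vectors (\ref{eq:vectors}). So the hypothesis of theorem B says that $\{\rho^{-1}\lambda^k:\rho>0,\ k\in\Z^n\}$ is dense in $(\C^*)^n$.

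For $\rho>0$, let $W_\rho$ be the set of $\zeta\in(\C^*)^n$ that satisfy Eq. (\ref{eq:dense}) for some $k$. These sets are open and $\Gamma$-invariant, and by density they cover $(\C^*)^n$. Finitely many of them cover the compact set $\{\zeta:r_j\le|\zeta_j|\le1\text{ for all }j\}$. This set meets every $\Gamma$-orbit, so the same finitely many $W_\rho$ cover $(\C^*)^n$.
\end{proof}

\subsection{Proof of Lemma A}

Take constants $\eta_0$, $C_0$ and $c_1$ for which lemmas \ref{lem:dist} and \ref{lem:preimage} hold for all the $K_j$. Let $T$ be given by lemma \ref{lem:dense} for $\epsilon/2$. Put $c=c_1/(2T^2)$, and choose $0<\eta\le\min\{\eta_0,1/8\}$ with $C_0\eta^\alpha\le\epsilon/4$.

Let $a$, $x$ and $R$ be given. Lemma \ref{lem:preimage}, used in each coordinate, provides $q\in K\cap B_{R/4}(x)$ and integers $i_j\ge0$ with $g_j^{i_j}(q_j)=p_j$. The inverse of the conformal map $Dg_j^{i_j}(q_j)$ has the form
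\[z\mapsto\sigma_j(w_jz),\qquad|w_j|\ge c_1R,\]
where $\sigma_j$ is the identity or complex conjugation. Let $\sigma=\sigma_1\times\dots\times\sigma_n$ and $w=(w_1,\dots,w_n)$.

Put $R'=c_1R/(2T)$, and apply lemma \ref{lem:dense} to $\zeta=w/(R'a)$. We obtain $k\in\Z^n$ and $\tau=\rho R'\in[cR,c_1R/2]$ such that
\begin{equation}\label{eq:steer}
|w_j\lambda_j^{k_j}-\tau a_j|\le\epsilon\tau/2\qquad\text{for all }j.
\end{equation}
In particular $|w_j\lambda_j^{k_j}|\le2\tau\le c_1R\le|w_j|$, which forces $k_j\ge0$.

We may therefore consider the iterate $g_j^{\,i_j+k_jn_j}$, which sends $q_j$ to $p_j$. Let $f_j$ be its inverse branch taking $p_j$ to $q_j$. By the chain rule, $Df_j(p_j)$ is the map $z\mapsto\sigma_j(w_j\lambda_j^{k_j}z)$, whose norm is at most $2\tau$. By lemma \ref{lem:dist} and the choice of $\eta$,
\[\|Df_j(y)-Df_j(p_j)\|\le\epsilon\tau/2\qquad\text{for }y\in B_\eta(p_j).\]
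Together with Eq. (\ref{eq:steer}), this shows that on the disc $B_\eta(p_j)$ the derivative $Df_j$ stays within $\epsilon\tau$ of the linear map $z\mapsto\tau\sigma_j(a_jz)$. The mean value inequality now gives Eq. (\ref{eq:copy}) for $f=f_1\times\dots\times f_n$.

Finally, $f$ maps $K\cap B_\eta(p)$ into $K$, by lemma \ref{lem:dist}. For $y$ in this set, Eq. (\ref{eq:copy}) gives $|f(y)-q|\le2\tau\eta\le R/4$, and hence $f(y)\in B_{R/2}(x)$. \qed

\begin{thebibliography}{99}

\bibitem{MZ} C. G. Moreira and A. M. Zamudio. Scale recurrence lemma and dimension formula for Cantor sets in the complex plane. \emph{Ergodic Theory Dynam. Systems}, 2024. arXiv:1911.03041.

\bibitem{Ma} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz. Stable intersections of regular Cantor sets with large Hausdorff dimensions. \emph{Ann. of Math. (2)}, 154:45--96, 2001.

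\bibitem{AMZ} H. Ara\'ujo, C. G. Moreira and A. Zamudio Espinosa. Stable intersections of regular conformal Cantor sets with large Hausdorff dimensions. arXiv:2102.07283.

\bibitem{M} C. G. Moreira. Geometric properties of images of cartesian products of regular Cantor sets by differentiable real maps. \emph{Math. Z.}, 303:3, 2023.

\bibitem{PS} Y. Peres and P. Shmerkin. Resonance between Cantor sets. \emph{Ergodic Theory Dynam. Systems}, 29:201--221, 2009.

\bibitem{GMR} D. Glasscock, J. Moreira and F. K. Richter. A combinatorial proof of a sumset conjecture of Furstenberg. arXiv:2107.10605.

\bibitem{HS} M. Hochman and P. Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math. (2)}, 175:1001--1059, 2012.

\bibitem{BJ} C. Bruce and X. Jin. Projections of Gibbs measures on self-conformal sets. arXiv:1801.06468.

\bibitem{Ka} R. Kaufman. On Hausdorff dimension of projections. \emph{Mathematika}, 15:153--155, 1968.

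\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Fourth edition, Wiley, 2016.

\bibitem{MN} M. Mendel and A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9:253--275, 2007.

\bibitem{DGW} B. Davey, S. Ghinassi and B. Wilson. Self-similar sets and Lipschitz graphs. arXiv:2407.04837.

\bibitem{F1} K. J. Falconer. Dimensions and measures of quasi self-similar sets. \emph{Proc. Amer. Math. Soc.}, 106:543--554, 1989.

\bibitem{F2} K. J. Falconer. \emph{Fractal Geometry: Mathematical Foundations and Applications}. Second edition, Wiley, 2003.

\end{thebibliography}

\end{document}
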